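# All edge limits of the Schur process with a fixed final partition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Imamura and Sasamoto found the edge scaling limit of the Schur process ending at a fixed partition with one row, and asked what happens for more general final partitions. We answer this for every final partition whose first row is at most of the order of the number of steps. We make no assumption on the number of rows, the limit shape or the outliers. The possible limits are parametrized bijectively by the sequences $\beta_1\ge\beta_2\ge\dots\ge0$ with $\sum\beta_i^3\le1$, and all of them occur. This gives a necessary and sufficient condition for Airy statistics.

## 1. Introduction

### 1.1 The model and previous results

Fix $\alpha\in(0,1)$ and put $q=\alpha^2$, $L=\log(1/q)$. Write $\lambda\prec\kappa$ if $\kappa_1\ge\lambda_1\ge\kappa_2\ge\lambda_2\ge\cdots$. Consider sequences of partitions
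$$\emptyset=\lambda^{(0)}\prec\lambda^{(1)}\succ\lambda^{(2)}\prec\dots\succ\lambda^{(2M)}=\mu,$$
with probability proportional to $\alpha$ raised to the total number of boxes added and removed. Such sequences exist exactly when $\mu$ has at most $M$ rows. With $M=2N$, this is the process whose asymptotics are studied by Imamura and Sasamoto [IS].

The following results are known.

* For $\mu=\emptyset$, the edge limit is the extended Airy kernel (Johansson [J]).
* For general $\mu$, Theorem 2.1 of [IS] gives an exact kernel. Theorem 2.2 of [IS] gives its edge limit at the middle time when $\mu$ is a single row in a critical window. The limit is a one-parameter deformation of the extended Airy kernel. General $\mu$ is part of Problem 1 in [IS, §5].
* In other models, deformations with finitely many parameters appear in [BBP, ADM, AFM, BP]. Following a proposal in [BP], Dimitrov [D] constructed the processes with infinitely many *summable* parameters. He used Schur processes with spiked weights rather than a fixed final partition.
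* For general deterministic boundary data, Airy statistics are known at typical edge points of Gelfand–Tsetlin patterns (Duse–Metcalfe [DM]). They are also known for several Markov dynamics when the limiting density has a regular square-root edge (Huang–Xu–Xu [HXX]). See [NV] for the Brownian case.

I know of no previous classification of the edge limits of the present model.

### 1.2 Results

Let $\mu$ and an integer $n$ depend on $M$. The only assumptions are that, for fixed $A,\eta>0$,
$$\mu_1\le AM,\qquad \eta M\le n\le(1-\eta)M.\tag{1.1}$$
We observe the process near time $2M-2n$. Put $x_i=\mu_i-i+1$ for $1\le i\le M$, and
$$f_1(\theta)=-\log(1-e^{-\theta}),\qquad f_2(\theta)=-\log(1-qe^{\theta}),\qquad f=f_1+f_2,$$
$$G(u)=\sum_{i=1}^M\frac1{u-x_i},\qquad X(u)=u+nf'(G(u)).$$
For large $M$, the function $X$ has a unique critical point $u_c$ on the half-line $\{u>x_1:G(u)<L\}$, and $X''(u_c)>0$ (Lemma 3). Define
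$$\theta_c=G(u_c),\qquad \ell=\Big(\frac{2nf''(\theta_c)}{X''(u_c)}\Big)^{1/3},\qquad b_i=\frac{\ell}{u_c-x_i},$$
with $b_i=0$ for $i>M$. Rescale time and space by
$$n_\tau=\Big\lfloor\Big(\frac1n+\frac{2f''(\theta_c)\tau}{\ell^2}\Big)^{-1}\Big\rfloor,\qquad \sigma_\tau=\frac{n_\tau f''(\theta_c)}{\ell},$$
$$\Xi_i(\tau)=\frac{\lambda_i^{(2M-2n_\tau)}-i+1-u_c-n_\tau f'(\theta_c)}{\sigma_\tau}.$$
The scale $\sigma_\tau$ lies between constant multiples of $M^{1/3}$ and $M^{1/2}$.

Let $\mathcal B=\{\beta_1\ge\beta_2\ge\dots\ge0:\sum\beta_i^3\le1\}$. For $\beta\in\mathcal B$ put $\gamma=1-\sum\beta_i^3$ and
$$E_\beta(z)=e^{\gamma z^3/3}\prod_{i\ge1}(1+\beta_iz)\,e^{-\beta_iz+\beta_i^2z^2/2}.$$
Set $\mathbb T_\beta=\mathbb R$ if $\gamma>0$ or $\sum\beta_i^2=\infty$, and $\mathbb T_\beta=[0,\infty)$ otherwise.

Let $\omega=e^{2\pi\mathrm i/5}$. The contour $\mathcal C$ runs along rays from $\infty\bar\omega^2$ to $0$ to $\infty\omega^2$. The polygonal contour $\mathcal C'$ runs from $\infty\bar\omega$ through $\bar\omega$ and $\omega$ to $\infty\omega$. For $\tau_1,\tau_2\in\mathbb T_\beta$ define
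$$
\begin{aligned}
K_\beta(\tau_1,\xi_1;\tau_2,\xi_2)={}&\frac1{(2\pi\mathrm i)^2}\int_{\mathcal C}dz\int_{\mathcal C'}\frac{dz'}{z'-z}\,
\frac{E_\beta(z')e^{\tau_2z'^2-\xi_2z'}}{E_\beta(z)e^{\tau_1z^2-\xi_1z}}\\
&-\mathbf 1_{\tau_1<\tau_2}\frac{e^{-(\xi_1-\xi_2)^2/(4(\tau_2-\tau_1))}}{\sqrt{4\pi(\tau_2-\tau_1)}}.
\end{aligned}\tag{1.2}
$$

**Theorem 1.** Assume (1.1). The sequences $b=(b_i)$ are uniformly bounded, and all their coordinatewise limit points lie in $\mathcal B$.

Suppose $b\to\beta$ coordinatewise, possibly along a subsequence, and fix finitely many times in $\mathbb T_\beta$. Then the correlation kernel of $\{(\tau,\Xi_i(\tau))\}$, after conjugation, converges locally uniformly to $K_\beta$. The point process converges in law to the determinantal process with kernel $K_\beta$. The counts $\#\{i:\Xi_i(\tau)>\xi\}$ also converge jointly in law, and hence so do the joint distribution functions of the top rows.

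**Theorem 2.** Assume (1.1).

1. Every $\beta\in\mathcal B$ arises from some sequence of final partitions.
2. Distinct $\beta$ give distinct processes on $\tau\ge0$. Thus the rescaled process converges on $\tau\geq0$ if and only if $b$ converges coordinatewise.
3. It converges to the process with kernel $K_0$ if and only if
$$\sum_{i=1}^M\Big(\frac{u_c-x_1}{u_c-x_i}\Big)^3\longrightarrow\infty .\tag{1.3}$$
Condition (1.3) holds, for every $n$ in (1.1), whenever $\mu_1-\mu_r=O(\sqrt M)$ for some $r=r_M\to\infty$.

Completing the cubes shows that $K_0$ is, up to conjugation, the extended Airy kernel in the coordinates $(\tau,\xi+\tau^2)$. If $\gamma>0$ and $\sum\beta_i<\infty$, affine changes of variables turn $K_\beta$ into a kernel of [BP, D]. The kernel of [IS] is the case $\beta=(\beta_1,0,0,\dots)$ with $0<\beta_1<1$. The family $\mathcal B$ also contains non-summable sequences, non-square-summable sequences, and the boundary $\gamma=0$.

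As in [IS, Theorem 2.2], the weights are homogeneous and the convergence is at finitely many times.

### 1.3 Method and conventions

We express the kernel through Lagrange interpolation, in the spirit of [P, GP]. This leads to a fourfold integral with no evident global descent contour. Instead of constructing one, we sum by parts of order $M$ times on a *truncated* contour. Only exponential-order estimates at its endpoints are then needed, and these follow from a count of sign changes.

Centering at a finite-$M$ edge follows [DM]. For entire functions with real zeros in noncolliding Brownian kernels, see [KT].

Below, $M$ is large and $c,C>0$ are independent of $M$. The symbol $\asymp$ means comparability up to such constants, and $\mathbb H$ is the upper half-plane.

## 2. The critical point

We use the following fact twice.

**(F)** Let $g(u)=\int\varrho(y)\,dy/(u-y)$, where $0\le\varrho\le1$ is nonzero and compactly supported. Then $f_1'\circ g$ is convex to the right of the support.

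Indeed, $-\pi<\operatorname{Im}g<0$ on $\mathbb H$, so $-f_1'(g)=1/(e^g-1)$ maps $\mathbb H$ to itself. It is real analytic to the right of the support. Its Nevanlinna representation shows that it is concave there.

For a nonnegative cube-summable sequence $b$, put
$$R_b(z)=\Big(1-\sum b_i^3\Big)z^2+z^2\sum\frac{b_i^3}{1+b_iz}=z^2-z^3\sum\frac{b_i^4}{1+b_iz}.$$
Then $R_\beta=E_\beta'/E_\beta$. For the sequence $b$ of §1.2, also put $H(r)=\sum b_i^3r/(1+b_ir)$. This is increasing in $r>0$.

**Lemma 3.**

(a) The critical point $u_c$ exists and is unique, and $X''(u_c)>0$. Moreover $c\le\theta_c\le L-c$ and $c\sqrt M\le u_c-x_i\le CM$. For $0\le m\le M$ we have $u_c+mf'(\theta_c)\ge cm$.

(b) $\sum b_i^3\asymp1$, $\ \sum b_i^2\asymp\ell^2/M$, and $c\sqrt M\le\ell\le CM^{2/3}$.

(c) $H(1)\ge c$. For $0<r\le cM/\ell$ we have $H(r)\ge c\ell^3r/M^2$ and $R_b(r)\asymp rH(r)$.

*Proof.* Write $p_k=\sum(u-x_i)^{-k}$, so that $X'=1-nf''(G)p_2$. At the left end of its domain, $X\to+\infty$. For large $u/M$ we have $X'=1-n/M+O(M/u)>0$. So critical points exist, and each satisfies $u\le CM$, hence $G(u)\ge c$.

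At a critical point, $f''\ge c$ gives $p_2\le C/M$, and so $u-x_1\ge c\sqrt M$. The inequality $G^2\le Mp_2$ gives $G^2f''(G)\le M/n$, and so $G\le L-c$. These bounds persist on $[u,u+M]$.

Apply (F) to the indicator of $\bigcup_i[x_i-\frac12,x_i+\frac12]$. On $[u,u+M]$, the functions $g,g',g''$ equal $G,G',G''$ up to factors $1+O(1/M)$. Since $p_2^2\le Gp_3$, we get
$$2f_1''(G)p_3+f_1'''(G)p_2^2\ge-Cp_3/M.$$
As $f_2''\ge c$ and $f_2'''>0$, it follows that
$$X''=n\big(2f''(G)p_3+f'''(G)p_2^2\big)\asymp Mp_3\quad\text{on }[u,u+M].\tag{2.1}$$
Every critical point is thus a strict local minimum, so there is only one.

Since $x_i\ge1-i$, we have $\theta_c\ge\log(1+M/u_c)$, that is, $f_1'(\theta_c)\ge-u_c/M$. Together with $f_2'\ge c$, this completes (a).

At $u_c$ we have $\ell^{-3}\asymp p_3$, $\ p_2\asymp1/M$ and $p_2^2/G\le p_3\le p_2^{3/2}$. This gives (b). The lower bounds on $H$ follow from (b) and from $b_i\ge c\ell/M$ for $i\le M$.

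Let $\vartheta$ be the inverse function of $f'$. With all derivatives of $f$ evaluated at $\theta_c$,
$$
\begin{gathered}
\ell G(u_c+\ell z)=\ell\theta_c-\frac{\ell^2z}{nf''}+z^2\sum\frac{b_i^3}{1+b_iz},\\
\vartheta(f'+y)=\theta_c+\frac y{f''}-\frac{f'''y^2}{2(f'')^3}+O(|y|^3),\qquad
\frac{\ell^3f'''}{2n^2(f'')^3}=1-\sum b_i^3 .
\end{gathered}\tag{2.2}
$$
The last identity is the definition of $\ell$. The mean value theorem, followed by two integrations of (2.1), gives
$$\ell\big[G(u_c+\ell r)-\vartheta(f'-\ell r/n)\big]\asymp\frac\ell M\big[X(u_c+\ell r)-X(u_c)\big]\asymp rH(r).$$
By (2.2), the left side is $R_b(r)+O(\ell^4r^3/M^3)$. The error is at most $C(\ell r/M)\,rH(r)$. This proves (c). ∎

Suppose $b\to\beta$. Since $b_i\le Ci^{-1/3}$, the second formula for $R_b$ shows that $R_b\to R_\beta$ locally uniformly off $(-\infty,-c]$. Hence $R_\beta(r)\ge0$ for $r>0$, and $\gamma=\lim_{r\to\infty}R_\beta(r)/r^2\ge0$. This proves the first assertion of Theorem 1.

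If $\mathbb T_\beta=\mathbb R$, then $R_\beta(r)/r\to\infty$, so
$$\lim_{r\to\infty}\liminf_{M\to\infty}H(r)=\infty.\tag{2.3}$$
In that case $\ell^2/M\to\infty$, because $H\le\sum b_i^2$. So in all cases
$$cM\le n_\tau\le n+o(M)\qquad\text{for each }\tau\in\mathbb T_\beta.\tag{2.4}$$

The next lemma explains the choice of contours.

**Lemma 4.** Let $\Phi(z)=\kappa_1z+\kappa_2z^2+z^2\int\frac{\varpi(dy)}{y+z}$, where $\kappa_1,\kappa_2$ are real and $\varpi$ is a positive measure on $(0,\infty)$ for which the integral converges. If $\zeta^5=1$ and $r>0$, then
$$\frac{\operatorname{Re}[\zeta\Phi(r\zeta)]}{\operatorname{Re}\zeta^2}\ge\Phi(r).$$
The denominator is positive for $\zeta=\omega^{\pm2}$ and negative for $\zeta=\omega^{\pm1}$.

*Proof.* We have $\operatorname{Re}\zeta^3=\operatorname{Re}\zeta^2$. Therefore
$$\operatorname{Re}\frac{\zeta^3}{y+r\zeta}=\operatorname{Re}\zeta^2\cdot\frac{y+r}{|y+r\zeta|^2}.$$
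Now use $|y+r\zeta|\le y+r$. ∎

Applied to $R_\beta(z)+2\tau z$, the lemma shows that the integrand in (1.2) has at least Gaussian decay.

## 3. Exact formulas

Let $P(u)=\prod_{i=1}^M(u-x_i)$ and $\mathcal L_i(w)=P(w)/((w-x_i)P'(x_i))$. Let $e^{\partial}$ be the shift $F(y)\mapsto F(y+1)$, and let $D=(1-e^{-\partial})(1-qe^{\partial})$. For $v\in\mathbb Z$ put
$$T_m(v)=\frac1{2\pi\mathrm i}\oint_{|z|=1/\alpha}\frac{z^{-v-1}\,dz}{(1-1/z)^m(1-qz)^m}.$$

**Proposition 5.** The points $(m,\lambda_i^{(2M-2m)}-i+1)$, $0<m<M$, with positive second coordinate form a determinantal process with kernel
$$K(m,x;m',y)=\sum_{i=1}^MT_m(x-x_i)\,(D^{m'}\mathcal L_i)(y)-\mathbf 1_{m>m'}T_{m-m'}(x-y).$$

*Proof.* Since $\mu$ is fixed, we may give each added box weight $1$ and each removed box weight $q$.

Replace partitions by weakly decreasing integer vectors of length $2M+1$, padding the two ends with zeros. Interlacing with the initial zero vector forces entry $M+1$ to vanish at all times. So the first $M$ entries are independent of the others and have the original law.

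By the Jacobi–Trudi identity, the weight is a product of determinants of nonnegative one-step kernels. The single-path weight from $x$ to $y$ in $2m$ steps is $T_m(x-y)$. Put $\mathcal A_{ji}=T_M(1-j-x_i)$ for $i,j\le2M+1$, with $x_i=1-i$ for $i>M$. Its determinant is the partition function, which is positive. The Eynard–Mehta theorem ([J, BR], restated in [IS, §2.1]) gives the kernel
$$\sum_{i,j}T_m(x-x_i)(\mathcal A^{-1})_{ij}T_{M-m'}(1-j-y)-\mathbf 1_{m>m'}T_{m-m'}(x-y).$$

The sum over $j$ equals $D^{m'}F_i(y)$, where $F_i(y)=\sum_j(\mathcal A^{-1})_{ij}T_M(1-j-y)$. For $v\le M-1$, the only pole inside the contour defining $T_M(v)$ is $z=1$. Hence $F_i$ is a polynomial of degree less than $M$ on $y\ge1-M$. Since $F_i(x_k)=\delta_{ik}$, this polynomial is $\mathcal L_i$ for $i\le M$ and zero for $i>M$. For $y\ge1$, the value $D^{m'}F_i(y)$ involves only arguments that are at least $1-M$. ∎

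By Lemma 3(a), all positions we consider are positive. For a finite set $Y\subset\mathbb Z$ define
$$P_Y(u)=\prod_{v\in Y}(u-v),\qquad\psi_m^Y(x)=\sum_{v\in Y}\frac{T_m(x-v)}{P_Y'(v)},\qquad\phi_m^Y=D^mP_Y.$$

Write $P(u+1)/P(u)=1+\sum_i r_i/(u-x_i)$. Then $\sum r_i=M$, and $r_i=\prod_{j\ne i}\frac{x_i-x_j+1}{x_i-x_j}\ge0$. Let $Y_0=\{x_1,\dots,x_M\}$. When $r_i\ne0$ we have $x_i\notin Y_0-1$, and we put
$$Y_i^+=(Y_0-1)\cup\{x_i\},\qquad Y_i^-=Y_0\setminus\{x_i\}.$$
The partial fraction expansion gives
$$\frac1{w-u}\Big[\frac{P(w)}{P(u)}-\frac{P(w+1)}{P(u+1)}\Big]=\sum_ir_i\frac{P_{Y_i^-}(w)}{P_{Y_i^+}(u)}.\tag{3.1}$$

Let $\widetilde K_s$ denote the sum over $i$ in $K(m,x+s;m',y+s)$. We have $\frac{P(w)/P(u)-1}{w-u}=\sum_i\frac{\mathcal L_i(w)}{u-x_i}$. Comparing residues in $u$ in (3.1) therefore gives
$$\widetilde K_s-\widetilde K_{s+1}=\sum_ir_i\,\psi_m^{Y_i^+}(x+s)\,\phi_{m'}^{Y_i^-}(y+s).\tag{3.2}$$
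For fixed $M$, $\widetilde K_s\to0$ as $s\to\infty$, because $T_m(v)$ decays exponentially as $v\to+\infty$.

## 4. Exponential-order estimates

Assume $b\to\beta$, fix $\tau\in\mathbb T_\beta$, and put $m=n_\tau$. It suffices to prove Theorem 1 along a further subsequence of any given subsequence. We may therefore assume
$$\frac1M\sum_{i=1}^M\delta_{x_i/M}\to\rho,\qquad \frac{u_c}M\to u_*,\qquad\theta_c\to\theta_*\in(0,L),\qquad \frac mM\to\nu\in(0,1).$$

The measure $\rho$ has density at most $1$. Let $G_0(u)=\int\rho(dy)/(u-y)$. Since $Mp_2(u_c)\le C$, uniform integrability gives $G_0(u_*)=\theta_*$. Fatou's lemma and (2.4) give $\nu f''(\theta_*)|G_0'(u_*)|\le1$, where the derivative is taken from the right.

For $0\le a\le\nu$ put
$$X_0(u)=u+\nu f'(G_0(u)),\quad h_a(u)=u+af_1'(G_0(u)),\quad\chi=X_0(u_*),\quad u_a=h_a(u_*).$$
By (F), $h_a$ is convex on $[u_*,\infty)$ and $X_0''\ge c$ on $(u_*,u_*+1]$. Also $X_0'(u_*)\ge0$ and $h_a'(u_*)\ge f_2''(\theta_*)/f''(\theta_*)$. Therefore
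$$c\le h_a'\le1\ \text{ on }[u_*,\infty),\qquad X_0(u)-\chi\ge c(u-u_*)^2\ \text{ on }[u_*,u_*+1].\tag{4.1}$$

### 4.1 Repeated differences and sums

Let $Y$ be any of $Y_0,Y_i^\pm$, and let $d=|Y|$. We allow $i$ to depend on $M$, so the estimates below are uniform in $i$.

Put $P_j=(1-e^{-\partial})^jP_Y$. For $j<d$, define rational functions $Q_j$ vanishing at infinity by
$$Q_0=1/P_Y,\qquad Q_j(u)-Q_j(u+1)=Q_{j-1}(u).$$
Explicitly, the residue of $Q_j$ at an integer $v$ is the sum of the residues of $Q_{j-1}$ at integers $v'\ge v$. By induction, $Q_j$ has simple poles, all in $\mathbb Z\cap[\min Y,\max Y]$, and vanishes to order exactly $d-j$ at infinity.

**Lemma 6.** All zeros of $P_j$ and $Q_j$ lie in $[-CM,CM]$. Each of the ratios $P_j(u)/P_j(u-1)$ and $Q_j(u)/Q_j(u+1)$ has the form
$$e^{g_j(u)},\qquad g_j(u)=\int_{E}\frac{dy}{u-y},$$
for a set $E\subset[-CM,CM]$ of measure $d-j$.

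*Proof.* For generic real $t$, count sign changes along $t+\mathbb Z$. Call the intervals between consecutive points of this lattice *cells*.

The polynomial $P_0$ has $d$ sign changes, and taking a difference loses at most one. So $P_j$ has at least $d-j$, all within $[\min Y-1,\max Y+1]$. As its degree is $d-j$, its zeros are real and lie in distinct cells. This holds for every generic $t$, so the zeros $\zeta$ are at least $1$ apart. Take $E=\bigcup_\zeta[\zeta,\zeta+1]$.

For a sequence tending to zero at both ends, taking a difference gains at least one sign change. Since $Q_0$ has $d$ sign changes, $Q_j$ has at most $d-j$. Let $\Pi(u)=\prod_{v=\min Y}^{\max Y}(u-v)$. It changes sign across $\deg\Pi$ cells. So the polynomial $\Pi Q_j$ changes sign across at least $\deg\Pi-(d-j)$ of those cells, and this number is its degree. Varying $t$ shows that its zeros $\zeta$ lie in $[\min Y,\max Y]$ and are at least $1$ apart. Take $E=[\min Y-1,\max Y]\setminus\bigcup_\zeta[\zeta-1,\zeta]$. ∎

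The limiting evolution in the next lemma is that of the quantized free projection of [BG]. We need it for $Q_j$ as well as for $P_j$.

**Lemma 7.** For $0\le a\le\nu$ there is a measure $\rho_a$ on $[-C,u_a]$, of mass $1-a$ and density at most $1$, with the following properties. Let $G_a$ be its Cauchy transform, and let $U_a(u)=\int\log|u-y|\,\rho_a(dy)+\text{const}_a$ for a suitable constant. If $j/M\to a$, then locally uniformly off the real axis,
$$|P_j(Mu)|=M^Me^{MU_a(u)+o(M)},\qquad|Q_j(Mu)|=M^{-M}e^{-MU_a(u)+o(M)}.\tag{4.2}$$
Moreover,
$$G_a(h_a(u))=G_0(u)\ \ (u\ge u_*),\qquad U_a(u_a)=U_0(u_*)+a\big(\theta_*f_1'(\theta_*)-f_1(\theta_*)\big).\tag{4.3}$$

*Proof.* With the respective functions $g_j$ of Lemma 6,
$$P_{j+1}/P_j=1-e^{-g_j},\qquad Q_{j-1}/Q_j=1-e^{-g_j}.\tag{4.4}$$
For $u/M$ in a compact subset of $\mathbb H$ and $j\le(1-c)M$, the function $g_j$ is bounded and $-\operatorname{Im}g_j\in[c,\pi-c]$. So $f_1(g_j)$, defined with the principal logarithm, is bounded and analytic there. By (4.4), in the two cases,
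$$g_{j+1}(u)-g_j(u)=f_1(g_j(u-1))-f_1(g_j(u)),$$
$$g_j(u)-g_{j-1}(u)=f_1(g_j(u))-f_1(g_j(u+1)).$$
No multiple of $2\pi\mathrm i$ appears, since both sides vanish at $\mathrm i\infty$. By Cauchy's estimates these increments are $O(1/M)$.

By Arzelà–Ascoli, $g_{\lfloor aM\rfloor}(Mu)$ has subsequential limits $G_a(u)$. They are Cauchy transforms of measures $\rho_a$ with the stated mass and density, and they satisfy
$$\partial_aG_a+f_1'(G_a)\,\partial_uG_a=0\quad\text{on }\mathbb H.$$
Multiplying the identities (4.4) gives (4.2), with $U_a=U_0-\int_0^a\operatorname{Re}f_1(G_{a'})\,da'$. The differential equation gives $2\partial_uU_a=G_a$, so $U_a$ has the stated form. In particular, it extends continuously to $\mathbb C$.

The characteristics are the segments $a\mapsto h_a(u)$. While such a segment stays in $\mathbb H$, we have $G_a(h_a(u))=\theta:=G_0(u)$ and
$$\frac d{da}U_a(h_a(u))=\operatorname{Re}\big(\theta f_1'(\theta)-f_1(\theta)\big).$$
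By (4.1), $h_a$ maps an upper half-neighbourhood of each real $u>u_*$ onto an upper half-neighbourhood of $h_a(u)$. Thus $G_a$ extends real analytically to $(u_a,\infty)$, so $\rho_a$ has no mass there. Equation (4.3) follows by continuity.

Finally, (4.3) determines $G_a$ and $U_a$. So the limit is the same for all subsequences, for all $Y$, and for both $P_j$ and $Q_j$. ∎

There are $O(M)$ zeros and poles, all in $[-CM,CM]$. Hence (4.2) holds on all of $|\operatorname{Im}u|\ge c$ with error $o(M+M|u|)$. Since $|P_j|$ increases with $|\operatorname{Im}u|$, the upper bound on $P_j$ holds on all of $\mathbb C$ with that error.

### 4.2 The action

For real $k\ge0$ and $m>0$, put $\Lambda_{k,m}=kf_1+mf_2$. For complex $v$ near $\Lambda_{k,m}'(\theta_*)$, let $\theta(v)$ be the solution of $\Lambda'_{k,m}(\theta)=v$ near $\theta_*$. Put
$$I_{k,m}(v)=v\theta(v)-\Lambda_{k,m}(\theta(v)).$$
Then $I'_{k,m}=\theta(v)$, and $I$ is homogeneous of degree one in $(k,m,v)$. For $k=0$, the formula $I'_{0,m}(v)=L-\log(1+m/v)$ extends $I_{0,m}$ to $\mathbb C\setminus(-\infty,0]$.

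Define
$$S_a(z)=U_a(u_a+z)+\operatorname{Re}I_{\nu-a,\nu}(\chi-u_a-z),\qquad v_*=\chi-u_\nu=\nu f_2'(\theta_*)>0 .$$
By (4.3), $S_*:=S_a(0)$ does not depend on $a$. Also $S_a(\bar z)=S_a(z)$.

**Lemma 8.**

(a) For small $r>0$, uniformly in $a$, we have $S_a(r\omega^2)\ge S_*+cr^3$ and $S_a(r\omega)\le S_*-cr^3$.

(b) For $0<r<v_*/2$, the quantity $S_\nu(re^{\mathrm i\varphi})-S_*$ is positive if $\varphi\in[3\pi/4,4\pi/5]$ and negative if $\varphi\in[\pi/4,2\pi/5]$. On the rays $\varphi=3\pi/4$ and $\varphi=\pi/4$, these signs hold for all $r>0$, and $S_\nu(z)=-L\operatorname{Re}z+O(\log|z|)$ at infinity.

*Proof.* Put $\Phi_a(z)=G_a(u_a+z)-I'_{\nu-a,\nu}(\chi-u_a-z)$. Then $\Phi_a(0)=0$ and $\frac d{dr}S_a(r\zeta)=\operatorname{Re}[\zeta\Phi_a(r\zeta)]$.

Write $u_a+r=h_a(u)$, so that $r\asymp u-u_*$. By (4.3),
$$G_a(u_a+r)=G_0(u)=I'_{\nu-a,\nu}\big(X_0(u)-h_a(u)\big).$$
So (4.1) gives $\Phi_a(r)\ge cr^2$ for small $r$.

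Let $\hat\rho_a$ be the image of $\rho_a$ under $y\mapsto u_a-y$. The derivative $G_a'(u_a)$ is finite by (4.1) and (4.3), and
$$G_a(u_a+z)=\theta_*+G_a'(u_a)z+z^2\int\frac{\hat\rho_a(dy)}{y^2(y+z)}.$$
Thus $\Phi_a$ has the form in Lemma 4, up to $O(|z|^3)$. This proves (a).

For $a=\nu$ we have the exact formula
$$\Phi_\nu(z)=\kappa_1z+z^2\int\frac{\hat\rho_\nu(dy)}{y^2(y+z)}+z^2\int_{v_*}^{v_*+\nu}\frac{dy}{y^2(y-z)}.$$
Here $\kappa_1\ge0$, because $\Phi_\nu(r)\ge0$ for small $r$. In the radial derivative of $S_\nu$, the first term and the two integrands contribute nonnegative multiples of
$$\cos2\varphi,\qquad y\cos3\varphi+r\cos2\varphi,\qquad y\cos3\varphi-r\cos2\varphi,$$
and the last multiple is strictly positive.

Now $\cos3\varphi$ is positive on the first sector and negative on the second. On both, $0\le\cos2\varphi/\cos3\varphi\le2$. On the two rays, $\cos2\varphi=0$. This gives the signs in (b). The behaviour at infinity follows from $\Phi_\nu=-L+O(1/|z|)$. ∎

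## 5. Localization

For integers $0\le k\le m$, define the entire functions
$$t_k(v)=\frac1{2\pi\mathrm i}\int_{\theta_*-\mathrm i\pi}^{\theta_*+\mathrm i\pi}e^{-v\theta+\Lambda_{k,m}(\theta)}d\theta,\qquad
\tilde t_k(v)=\int_0^Le^{v\theta-\Lambda_{k,m}(\theta)}d\theta .$$
Then $t_m=T_m$ on $\mathbb Z$, and
$$t_k(v)-t_k(v+1)=t_{k-1}(v),\qquad\tilde t_{k-1}(v)-\tilde t_{k-1}(v-1)=\tilde t_k(v).\tag{5.1}$$

Abbreviate $\Lambda=\Lambda_{k,m}$ and $I=I_{k,m}$. Uniformly in $k$, in $|v-\Lambda'(\theta_*)|\le cM$ and in $s\ge0$,
$$
\begin{gathered}
t_k(v)\sim\frac{e^{-I(v)}}{\sqrt{2\pi\Lambda''(\theta(v))}},\qquad
\tilde t_k(v)\sim e^{I(v)}\sqrt{\frac{2\pi}{\Lambda''(\theta(v))}},\\
|t_k(v+s)|\le C\,|e^{-I(v)}|\,e^{-s\min(\theta_*,\operatorname{Re}\theta(v))}.
\end{gathered}\tag{5.2}
$$
This is Laplace's method. At $v=\Lambda'(\theta_*)$, the modulus of each integrand has a unique nondegenerate maximum at $\theta_*$, uniformly in $k$ because $m\asymp M$. For nearby $v$, translate a short fixed middle piece of the path by $\theta(v)-\theta_*$ and reconnect it by segments. Everything outside that piece is exponentially smaller. For $t_k$, the new path lies in $\operatorname{Re}\theta\ge\min(\theta_*,\operatorname{Re}\theta(v))$, which gives the last bound.

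Fix a small $\epsilon>0$. Let $\Gamma$ and $\Gamma'$ be the parts of $u_c+\ell\mathcal C$ and $u_c+\ell\mathcal C'$ within distance $\epsilon M$ of $u_c$. Put $\Omega=M^Me^{MS_*}$, and let $x=M\chi+o(M)$ be an integer.

In the sector $|\arg(u-u_c)|\le4\pi/5$ we have $|P_Y'/P_Y|\le C$. So (4.2) for $j=0$ holds uniformly up to the vertex. Lemma 8(a) and (5.2) then give, for $u\in\Gamma$ and $w\in\Gamma'$,
$$\Big|\frac{t_m(x+s-u)}{P_Y(u)}\Big|\le\Omega^{-1}e^{-\theta_*s-c|u-u_c|^3/M^2+o(M+s)}\qquad(s\ge0),\tag{5.3}$$
$$|\tilde t_m(x+s-w)P_Y(w)|\le\Omega\, e^{Cs-c|w-u_c|^3/M^2+o(M)}\qquad(0\le s\le\epsilon M).\tag{5.4}$$
In (5.3) we used $\operatorname{Re}\theta(x-u)\ge\theta_*+c|u-u_c|/M-o(1)$.

Write $\psi=\psi_m^Y$ and $\phi=\phi_m^Y$. Define their localized versions
$$\psi^\circ(x)=\frac1{2\pi\mathrm i}\int_\Gamma\frac{t_m(x-u)}{P_Y(u)}du,\qquad\phi^\circ(x)=\frac1{2\pi\mathrm i}\int_{\Gamma'}\tilde t_m(x-w)P_Y(w)\,dw.$$

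**Proposition 9.** For each sufficiently small $\epsilon$ there are $c,\delta_0>0$ such that, for integers $s$:

(a) $|(\psi-\psi^\circ)(x+s)|\le\Omega^{-1}e^{-\theta_*s-cM}$ for $s\ge0$.

(b) $|(\phi-\phi^\circ)(x+s)|\le\Omega e^{-cM}$ for $0\le s\le\delta_0M$.

(c) For every $\delta>0$ there is $c_\delta>0$ with $|\phi(x+s)|\le\Omega e^{(\theta_*-c_\delta)s}$ for $s\ge\delta M$.

*Proof of (a).* **Step 1: summation by parts.** Put $e_j=u_c+jf_1'(\theta_c)+\epsilon M\omega^2$ and
$$J_j=\frac1{2\pi\mathrm i}\int_{\bar e_j}^{e_j}t_{m-j}(x+s-u)\,Q_j(u)\,du,$$
where the path passes to the right of all poles. Then $J_0=\psi^\circ(x+s)$.

Substitute $Q_{j-1}(u)=Q_j(u)-Q_j(u+1)$ in $J_{j-1}$, shift the variable in the second term, and use (5.1). This shows that $J_j-J_{j-1}$ is a sum of integrals over segments of bounded length at $e_j$ and $\bar e_j$.

On these segments $\operatorname{Re}\theta(x-u)>\theta_*$. If $j/M\to a$, then (4.2) and (5.2) bound the integrands by
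$$M^{-M}\exp\big(-MS_a(\epsilon\omega^2)-\theta_*s+o(M)\big).$$
By Lemma 8(a), $J_m-J_0$ satisfies the bound in (a).

On a closed contour around all poles there are no boundary terms, so
$$\psi(x+s)=\frac1{2\pi\mathrm i}\oint t_0(x+s-u)Q_m(u)\,du.$$
Thus $\psi(x+s)-J_m$ is the same integral taken from $e_m$ to $\bar e_m$, passing to the left of all poles.

**Step 2: splitting $t_0$.** Put $B(v)=q^v(v+1)\cdots(v+m-1)/(m-1)!$. Close the contour defining $t_0$ to the right, around the pole at $\theta=L$. For $\operatorname{Re}v>0$ this gives
$$t_0(v)=B(v)+\frac{\sin\pi v}\pi\int_{\theta_*}^\infty\frac{e^{-v\theta}\,d\theta}{(1+qe^\theta)^m}.$$

In the second term, the sine cancels the poles of $Q_m$. We may therefore integrate that term along the vertical segment $[e_m,\bar e_m]$. By Lemma 6 and the product formula for the sine, $|\sin(\pi u)Q_m(u)|$ increases with $|\operatorname{Im}u|$. The contribution is thus at most
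$$CM\,e^{\pi\epsilon M}\,|Q_m(e_m)|\,e^{-\theta_*(x+s-\operatorname{Re}e_m)}(1+qe^{\theta_*})^{-m}.$$
Now $U_\nu$ is continuous and
$$S_*=U_\nu(u_\nu)+\theta_*v_*+\nu\log(1-qe^{\theta_*}).$$
For small $\epsilon$, the gain $\big(\frac{1-qe^{\theta_*}}{1+qe^{\theta_*}}\big)^m$ therefore gives the bound in (a).

**Step 3: the term $B$.** Up to a correction of length $o(M)$ at $e_m$, take the path $u=M(u_\nu+z)$. Here $z$ follows the circle $|z|=\epsilon$ from angle $4\pi/5$ to angle $3\pi/4$, and then follows the ray to infinity. Use the conjugate path in the lower half-plane. The factor $q^{x-u}$ justifies this deformation.

At distance at least $cM$ from $(-\infty,0]$, Riemann sums give
$$\log|B(v)|=-\operatorname{Re}I_{0,m}(v)+o(M+|v|).$$
On our path, $v=x-u$ satisfies $\operatorname{Re}v\ge Mv_*+\epsilon M/2$. Hence
$$\partial_s\log|B(v+s)|\le-L+\log(1+m/\operatorname{Re}v)\le-\theta_* .$$
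The integrand is thus at most $M^{-M}\exp(-MS_\nu(z)-\theta_*s+o(M+M|z|))$. Lemma 8(b) completes the proof of (a).

*Proof of (b).* Put $e_j'=u_c+jf_1'(\theta_c)+\epsilon M\omega$ and
$$J'_j=\frac1{2\pi\mathrm i}\int_{\bar e_j'}^{e_j'}\tilde t_{m-j}(x+s-w)P_j(w)\,dw .$$
Then $J_0'=\phi^\circ(x+s)$. The argument of Step 1, using $S_a(\epsilon\omega)\le S_*-c\epsilon^3$, gives $|J_m'-J_0'|\le\Omega e^{Cs-cM}$.

Let
$$\tilde B(v)=\frac{q^{-v}\,m!}{v(v+1)\cdots(v+m)}.$$
For $\operatorname{Re}v>0$ this equals $\int_{-\infty}^Le^{v\theta}(1-qe^\theta)^md\theta$. Its residue at $v=-k$ is $\binom mk(-q)^k$. Since $\phi=(1-qe^\partial)^mP_m$,
$$\phi(x+s)=\frac1{2\pi\mathrm i}\int\tilde B(x+s-w)P_m(w)\,dw.\tag{5.5}$$
The path runs from $\infty e^{-\mathrm i\pi/4}$ to $\infty e^{\mathrm i\pi/4}$ and passes to the left of $x+s$. Choose it to consist of $[\bar e_m',e_m']$ together with arcs and rays as in Step 3, now in the sectors $\pi/4\le|\arg z|\le2\pi/5$.

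At distance at least $cM$ from $(-\infty,0]$, we have $\log|\tilde B(v)|=\operatorname{Re}I_{0,m}(v)+o(M+|v|)$ and $|\tilde B'/\tilde B|\le C$. By Lemma 8(b), the arcs and rays contribute at most $\Omega e^{Cs-cM}$.

On the vertical segment, $v=x+s-w$ satisfies $\operatorname{Re}v\ge mf_2'(0)+1$ if $\epsilon$ is small. Convexity of $f_2$ then gives
$$|\tilde B(v)-\tilde t_0(v)|\le\int_{-\infty}^0e^{\theta\operatorname{Re}v-mf_2(\theta)}d\theta\le(1-q)^m .$$
Also $|P_m(w)|\le|P_m(e_m')|$ there, and
$$S_*-U_\nu(u_\nu)=\max_{\theta<L}\big(\theta v_*-\nu f_2(\theta)\big)>\nu\log(1-q).$$
So for small $\epsilon$, the segment contributes $J_m'+O(\Omega e^{-cM})$. Taking $\delta_0$ small proves (b).

*Proof of (c).* In (5.5) take $w=s+M(u_\nu+z)$ with $\arg z=\pm\pi/4$. Since $\rho_\nu$ is supported to the left of $u_\nu$ and $\operatorname{Re}z\ge0$,
$$U_\nu(u_\nu+z+s/M)-U_\nu(u_\nu+z)\le\int_0^{s/M}G_\nu(u_\nu+y)\,dy\le(\theta_*-2c_\delta)\frac sM .$$
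The last step uses that $G_\nu(u_\nu+y)$ decreases strictly from $\theta_*$. The integrand is therefore at most
$$M^M\exp\big(MS_\nu(z)+(\theta_*-2c_\delta)s+o(M+s+M|z|)\big).$$
Lemma 8(b) gives (c). ∎

Now take two times $m_1=n_{\tau_1}$ and $m_2=n_{\tau_2}$, with corresponding $\chi_1,\Omega_1$ and $\chi_2,\Omega_2$. Take integers $x=M\chi_1+o(M)$ and $y=M\chi_2+o(M)$. Let $t$ be the function $t_m$ for $m=m_1$, and let $\tilde t$ be the function $\tilde t_m$ for $m=m_2$. Put
$$K_s^\circ=\frac1{(2\pi\mathrm i)^2}\int_\Gamma du\int_{\Gamma'}\frac{dw}{w-u}\;t(x+s-u)\,\tilde t(y+s-w)\,\frac{P(w)}{P(u)}.$$

**Proposition 10.** Fix a sufficiently small $\delta>0$ and let $s_0=\lceil\delta M\rceil$. Then
$$|\widetilde K_s-K_s^\circ|\le e^{-cM}\frac{\Omega_2}{\Omega_1}\quad(0\le s\le s_0),\qquad|\widetilde K_s|\le e^{-cs}\frac{\Omega_2}{\Omega_1}\quad(s\ge s_0).$$

*Proof.* For the second bound, sum (3.2) from $s$ to infinity. Then use (5.3), Proposition 9(a),(c), and $\sum|r_i|=M$.

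Call a term *negligible* if it is $O(e^{-cM}\Omega_2/\Omega_1)$. In $K_{s+1}^\circ$, shift both variables by $1$ and move the contours back. For small $\delta$, the endpoint terms are negligible by (5.3) and (5.4). By (3.1), $K_s^\circ-K_{s+1}^\circ$ is therefore the right side of (3.2) with $\psi^\circ,\phi^\circ$ in place of $\psi,\phi$, up to a negligible term. By Proposition 9(a),(b), it differs negligibly from $\widetilde K_s-\widetilde K_{s+1}$.

It remains to show that $K^\circ_{s_0}$ is negligible. Replace $\Gamma'$ by $\Gamma'+s_0$ and two horizontal segments at the ends. For small $\delta$ these segments are negligible, by (5.3), (5.4) and $|P'/P|\le C$. For $w\in\Gamma'$,
$$\Big|\frac{P(w+s_0)}{P(w)}\Big|\le\prod_i\Big(1+\frac{s_0}{u_c-x_i}\Big)\le e^{\theta_cs_0-cs_0^2/M}.$$
Combine this with (5.4) at $s=0$ and (5.3) at $s=s_0$. The integral over $\Gamma\times(\Gamma'+s_0)$ is then at most $e^{-c\delta^2M+o(M)}\Omega_2/\Omega_1$. ∎

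## 6. Proof of Theorem 1

In this section, $f$ and its derivatives are evaluated at $\theta_c$. Write $\sigma_k=\sigma_{\tau_k}$ for $k=1,2$. Take integers
$$x=u_c+v_1,\qquad y=u_c+v_2,\qquad v_k=m_kf'+\sigma_k\xi_k,$$
where $\xi_1,\xi_2$ converge. Put $I_k=I_{m_k,m_k}$ and
$$\mathcal G=\sqrt{\sigma_1\sigma_2}\;e^{I_1(v_1)-I_2(v_2)}.$$
This factor consists of the lattice rescaling and a conjugation. We show that $\mathcal G\,K(m_1,x;m_2,y)\to K_\beta$. As the convergent sequences $\xi_k$ are arbitrary, this gives locally uniform convergence.

**The double integral.** We have $\mathcal G=e^{o(M)}\Omega_1/\Omega_2$, so Proposition 10 lets us replace $\widetilde K_0$ by $K_0^\circ$. Substitute $u=u_c+\ell z$ and $w=u_c+\ell z'$. By (5.2),
$$\mathcal GK_0^\circ=\frac1{(2\pi\mathrm i)^2}\iint a_M(z,z')\,e^{\Sigma_2(z')-\Sigma_1(z)}\frac{dz\,dz'}{z'-z}.\tag{6.1}$$
The contours are $\mathcal C$ and $\mathcal C'$, cut off at radius $\epsilon M/\ell$. The factor $a_M$ is bounded and tends to $1$ pointwise, and
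$$\Sigma_k(z)=\log\frac{P(u_c+\ell z)}{P(u_c)}+I_k(v_k-\ell z)-I_k(v_k).$$

We have $I_k'(v)=\vartheta(v/m_k)$, $\ \sigma_k\asymp M/\ell\le C\ell$, and
$$\frac{\ell^2}{f''}\Big(\frac1{m_k}-\frac1n\Big)=2\tau_k+O(\ell^2/M^2).$$
Inserting these in (2.2) gives
$$\Sigma_k'(z)=R_b(z)+2\tau_kz-\xi_k+O\Big(\frac\ell M(1+|z|^2)+\frac{\ell^4}{M^3}|z|^3\Big).$$
Hence $e^{\Sigma_k(z)}\to E_\beta(z)e^{\tau_kz^2-\xi_kz}$ locally uniformly on the contours.

For $1\le r=|z|\le\epsilon M/\ell$, Lemma 3(c) bounds the error term by $C\epsilon\,rH(r)$, with $C$ independent of $\epsilon$. Take $\epsilon$ small. For $\zeta^5=1$, Lemmas 4 and 3(c) then give
$$\frac1{\operatorname{Re}\zeta^2}\,\frac d{dr}\operatorname{Re}\Sigma_k(r\zeta)\ge c\,rH(r)+2\tau_kr-C.$$
The right side is at least $c'r$ once $r$ exceeds a fixed constant. For $\tau_k\ge0$ this follows from $H(1)\ge c$, and for $\tau_k<0$ from (2.3).

So the integrand of (6.1) is bounded by $Ce^{-c(|z|^2+|z'|^2)}$. Dominated convergence gives the double integral in (1.2).

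**The heat kernel.** Suppose $\tau_1<\tau_2$. Then $\Delta=m_1-m_2\asymp M^2/\ell^2\to\infty$. The function $T_\Delta(v)e^{\theta_cv-\Delta f}$ is the law of a sum of $\Delta$ independent, identically distributed aperiodic integer variables. They have mean $f'$, variance $f''$ and uniformly exponential tails.

Put $y_k=\sigma_k\xi_k$. Then $I_k(v_k)=\theta_cv_k-m_kf+y_k^2/(2m_kf'')+o(1)$. The local central limit theorem gives
$$\mathcal G\,T_\Delta(x-y)=\sqrt{\frac{\sigma_1\sigma_2}{2\pi f''\Delta}}\;\exp\Big(-\frac{m_1m_2}{2f''\Delta}\Big(\frac{y_1}{m_1}-\frac{y_2}{m_2}\Big)^2\Big)+o(1).$$
Since $y_k/m_k=f''\xi_k/\ell$ and $\ell^2\Delta/(2f''m_1m_2)\to\tau_2-\tau_1$, this tends to the heat kernel in (1.2).

**The point process.** We have proved locally uniform convergence of the kernels. The correlation measures therefore converge on bounded sets. By Hadamard's inequality, the $k$-th factorial moments are at most $C^kk^{k/2}$. Hence the joint generating functions of the counts in bounded intervals converge. This gives convergence in law to a determinantal process with kernel $K_\beta$.

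To pass to half-lines, take $m_1=m_2$ and $x=y$, with $\xi_1\to0$. For $u\in\Gamma$ and $w\in\Gamma'$, we have $|\arg(w-u)|\le2\pi/5$ and $|w-u|\ge c\ell$. Also $I_1''=(1+O(\epsilon+\delta))/(m_1f'')$ in the relevant disc. So for $0\le s\le s_0$,
$$\frac d{ds}\operatorname{Re}\big[I_1(x+s-w)-I_1(x+s-u)\big]\le-c\,\ell/M .$$
With (5.2) and the Gaussian bound above, this gives $|K_s^\circ|\le C\sigma_1^{-1}e^{-cs/\sigma_1}$. Summing over $s$ and using both parts of Proposition 10, we obtain
$$\mathbb E\,\#\{i:\Xi_i(\tau_1)>\xi\}\le Ce^{-c\xi}+o(1)\qquad(\xi\ge1).$$
So the counts in half-lines also converge jointly. ∎

## 7. Proof of Theorem 2

**Part 1.** First suppose that $\beta$ has exactly $r<\infty$ positive entries and that $\gamma>0$. Let $u^0,\theta^0,\ell^0$ be the values of $u_c,\theta_c,\ell$ for the empty partition. Since $L>\theta^0\ge\log(1+M/u^0)$, we have $u^0\asymp M$. Hence $\kappa:=M^2(\ell^0)^{-3}\asymp1$. Put
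$$d_i=\frac{(\gamma/\kappa)^{1/3}}{\beta_i},\qquad z_0=\frac1{2\kappa}\sum_{i\le r}d_i^{-2},\qquad\mu_i=\big\lfloor u^0+(z_0-d_i)M^{2/3}\big\rfloor\quad(i\le r),$$
and $\mu_i=0$ for $i>r$.

Let $u=u^0+zM^{2/3}$ with $z$ near $z_0$. For $k=1,2,3$, the new rows change $p_k(u)$ by $M^{-2k/3}\big(\sum_{i\le r}(z-z_0+d_i)^{-k}+o(1)\big)$. Therefore
$$X'(u)=nf''(\theta^0)M^{-4/3}\Big[2\kappa z-\sum_{i\le r}(z-z_0+d_i)^{-2}+o(1)\Big].$$
By uniqueness of the critical point, $u_c=u^0+(z_0+o(1))M^{2/3}$. Then
$$M^2\ell^{-3}=\kappa+\sum_{i\le r}d_i^{-3}+o(1)=\kappa/\gamma+o(1),$$
and so $b\to\beta$.

Such $\beta$ are dense in $\mathcal B$ for coordinatewise convergence. A diagonal argument gives every $\beta\in\mathcal B$, with $\mu_1\le2u^0$.

**Part 2.** We recover $\beta$ from the one-point density $\varrho(\tau,\xi)=K_\beta(\tau,\xi;\tau,\xi)$ near $\tau=1$. Define the entire functions
$$V(\xi)=\frac1{2\pi\mathrm i}\int_{\mathcal C}\frac{e^{-z^2+\xi z}}{E_\beta(z)}dz,\qquad W(\xi)=\frac1{2\pi\mathrm i}\int_{\mathcal C'}E_\beta(z)e^{z^2-\xi z}dz.$$

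For $\pi/4\le|\varphi|\le\pi/2$, both $\cos2\varphi$ and $\cos3\varphi$ are nonpositive. So $\operatorname{Re}[zR_\beta(z)]\le0$ and $|E_\beta(z)|\le1$ in these sectors. We may therefore move $\mathcal C'$ to the imaginary axis. Thus $W$ is the Fourier transform of $E_\beta(\mathrm iy)e^{-y^2}/2\pi$, and in particular $W\not\equiv0$.

Also $V\not\equiv0$. For $\beta=0$, it is an Airy function times an exponential. For $\beta_1>0$, move $\mathcal C$ just past the pole $-1/\beta_1$. This gives $V(\xi)=(p(\xi)+o(1))e^{-\xi/\beta_1}$ as $\xi\to+\infty$, for a nonzero polynomial $p$.

Differentiating (1.2) gives, at $\tau=1$,
$$\varrho_\xi=-VW,\qquad\varrho_\tau=V'W-VW'.$$
Hence
$$\frac{W'}W=\frac{\varrho_{\xi\xi}+\varrho_\tau}{2\varrho_\xi}.$$
So $\varrho$ determines $W$ up to a constant factor. Fourier inversion and $E_\beta(0)=1$ then determine $E_\beta$, whose zeros determine $\beta$. The convergence criterion follows from Theorem 1 and compactness.

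**Part 3.** By Part 2, the limit is the process with kernel $K_0$ exactly when $b_1\to0$. The sum in (1.3) equals $b_1^{-3}\sum b_i^3$, which is comparable to $b_1^{-3}$ by Lemma 3(b). This proves the equivalence.

Finally, suppose $\mu_1-\mu_r=O(\sqrt M)$ with $r\to\infty$. We may assume $r\le\sqrt M$, so that $x_1-x_r=O(\sqrt M)$. Since $u_c-x_1\ge c\sqrt M$, each of the first $r$ terms in (1.3) is at least a positive constant. So the sum diverges. ∎
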